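\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The sharp gap for double phase parabolic problems]{The sharp gap condition for strong solutions of parabolic problems with double phase flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
u_t-\dv\left((a(z)|\nabla u|^{p(z)-2}+b(z)|\nabla u|^{q(z)-2})\nabla u\right)=f
\]
with zero Dirichlet data in a cylinder over a bounded $C^2$ domain of $\mathbb R^N$. The exponents and the coefficients are Lipschitz functions of $z=(x,t)$, with $a,b\ge0$ and $a+b\ge\alpha>0$. Strong solutions were known to exist for $|p-q|<\frac2{N+2}$. Let $s$ be the least value of $p$ and $q$. For $\frac{2N}{N+2}<s<N$ we prove that every $f\in L^2$ and every initial function of finite energy generate a unique strong solution if
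\[
|p-q|\le\frac{(N+2)s-2N}{\max\{N,(N+1)s-N\}},
\]
and that this fails for every larger bound. At $s=2$ the bound equals $\frac4{N+2}$. For $s\ge N$ the condition $|p-q|<1$ suffices. For data in $W^{1,2}_0$ and $N\ge3$ we also find the exact threshold for the natural second-order regularity, which is $|p-q|\le\frac2N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain, $0<T<\infty$, and $Q_T=\Omega\times(0,T)$. This paper is concerned with the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\dv(\mathcal F(z,|\nabla u|)\nabla u)=f(z)\quad\text{in }Q_T,\\
u=0\ \text{on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{in }\Omega,
\end{cases}
\end{equation}
where $z=(x,t)$. The diffusion coefficient and the energy density are
\[
\mathcal F(z,\tau)=a(z)\tau^{p(z)-2}+b(z)\tau^{q(z)-2},\qquad
\mathcal H(z,\tau)=a(z)\tau^{p(z)}+b(z)\tau^{q(z)}.
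\]
Either of the nonnegative coefficients may vanish, as long as their sum stays positive. Since the examples of Zhikov \cite{Zh} it has been understood that the theory of such \textbf{double phase} operators depends on the size of the gap
\[
\gamma=\max_{\overline Q_T}|p(z)-q(z)|.
\]

For Lipschitz $a,b,p,q$ with $p,q>\frac{2N}{N+2}$, Arora and Shmarev \cite{AS} constructed a strong solution of \eqref{main}, that is, a solution with $u_t\in L^2(Q_T)$ and bounded energy. They assume that
\begin{equation}\label{oldgap}
\gamma<\frac2{N+2},
\end{equation}
that $f\in L^2(0,T;W^{1,2}_0(\Omega))$, and that $u_0\in W^{1,2}_0(\Omega)$ has finite energy. Their solution satisfies
\begin{equation}\label{oldreg}
\sqrt{\mathcal F}\,\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,\qquad
|\nabla u|^{\min\{p,q\}+r}\in L^1(Q_T)\quad\text{for }0<r<\tfrac4{N+2}.
\end{equation}
In \cite{AS25,AS26} the same authors treat nondifferentiable sources and coefficients with unbounded derivatives, and derive Calder\'on--Zygmund estimates. The most recent result \cite{AS26} admits sources integrable with any power larger than $2$, provided $p,q>\frac{2(N+1)}{N+2}$. Both papers retain \eqref{oldgap}.

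The number $\frac2{N+2}$ also appears in the local theory for constant exponents. For a Lipschitz coefficient, local higher integrability of the gradient is proved in \cite{KKM} for $2\le p\le q\le p+\frac2{N+2}$. In the stationary case, additional integrability of the solution is known to permit a wider gap \cite{CKP,CoM,Ok}. In the same spirit, the result of \cite{KKM} was extended to $q\le p+1$ for bounded solutions \cite{CGK,KO}, and to $q\le p+\frac\sigma{N+\sigma}$ for solutions in $C(0,T;L^\sigma)$ \cite{KO}. If the coefficient depends on $t$ alone, interior gradient regularity needs no gap condition \cite{Oh}. These are interior results on the spatial gradient, and they do not yield strong solutions of \eqref{main}. The bound $q<p+\frac4{N+2}$ occurs in \cite{BDM} for equations of $(p,q)$-growth, under structure conditions that do not cover a general Lipschitz modulating coefficient.

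We ask how large $\gamma$ may be if \eqref{main} is to have a strong solution, and how large it may be if the second-order regularity in \eqref{oldreg} is to persist. Let $s$ be the least value of $p$ and $q$, and set
\begin{equation}\label{gstar}
\gamma_*(s)=\frac{(N+2)s-2N}{\max\{N,(N+1)s-N\}},\qquad \frac{2N}{N+2}<s\le N.
\end{equation}
This function is increasing, with $\gamma_*(2)=\frac4{N+2}$ and $\gamma_*(N)=1$. The answers are as follows.

\begin{itemize}
\item A unique strong solution exists for all $f\in L^2(Q_T)$ and all $u_0$ of finite energy if $s<N$ and $\gamma\le\gamma_*(s)$, or if $s\ge N$ and $\gamma<1$.
\item For each $s\in(\frac{2N}{N+2},N]$, existence fails as soon as the gap is allowed to exceed $\gamma_*(s)$.
\item For the data of \cite{AS}, any $s>1$, and $N\ge3$, a strong solution exists if $\gamma\le\frac4{N+2}$. Properties \eqref{oldreg} hold if $\gamma\le\frac2N$, and then with $r=\frac4N$. Neither bound on $\gamma$ can be raised. For $N=2$ both conditions become $\gamma<1$.
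\end{itemize}

Note that $\gamma_*(s)>\frac2{N+2}$ whenever $s>\frac{2(N+1)}{N+2}$, the range of \cite{AS26}. For $\frac{2N}{N+1}<s<N$ it also exceeds $\frac sN$, which is the value of $\frac\sigma{N+\sigma}$ at the Sobolev exponent $\sigma=\frac{Ns}{N-s}$.

\section{Assumptions and results}

\subsection{The function spaces}
Put $\underline s=\min\{p,q\}$, $\overline s=\max\{p,q\}$, $s=\min_{\overline Q_T}\underline s$ and $S=\max_{\overline Q_T}\overline s$. Our standing assumptions are
\begin{equation}\label{standing}
\begin{split}
&\partial\Omega\in C^2,\qquad a,b,p,q\ \text{are Lipschitz in $\overline Q_T$ with constant $L$},\\
&s>1,\qquad 0\le a,b\le L,\qquad a+b\ge\alpha>0.
\end{split}
\end{equation}
We say that $u_0$ has \emph{finite energy} if
\[
u_0\in W^{1,1}_0(\Omega),\qquad E_0:=\int_\Omega\mathcal H((x,0),|\nabla u_0|)\,dx<\infty.
\]
Such a function belongs to $W^{1,s}_0(\Omega)$, because $\mathcal H\ge\alpha\tau^{\underline s}$ for $\tau\ge1$. Solutions are sought in the space
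\[
\mathbb W=\left\{u\in L^2(Q_T)\cap L^1(0,T;W^{1,1}_0(\Omega)):\ |\nabla u|^{\overline s(z)}\in L^1(Q_T)\right\},
\]
normed by the sum of $\|u\|_{2,Q_T}$ and the Luxemburg norm of $\nabla u$ in $L^{\overline s(\cdot)}(Q_T)$. Since $\overline s$ is Lipschitz, $C_0^\infty(Q_T)$ is dense in $\mathbb W$; see \cite{DNR} and \cite[Section 2.1]{AS}.

\begin{definition}\label{def}
A \textbf{strong solution} of \eqref{main} is a function $u\in\mathbb W$ such that
\begin{enumerate}
\item $u_t\in L^2(Q_T)$ and $\mathcal H(z,|\nabla u|)\in L^\infty(0,T;L^1(\Omega))$;
\item for all $\phi\in\mathbb W$
\begin{equation}\label{weak}
\int_{Q_T}\big(u_t\phi+\mathcal F(z,|\nabla u|)\nabla u\cdot\nabla\phi\big)\,dz=\int_{Q_T}f\phi\,dz;
\end{equation}
\item $u(\cdot,t)\to u_0$ in $L^2(\Omega)$ as $t\to0$.
\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{theorem}[Existence and uniqueness]\label{T1}
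Assume \eqref{standing}, and let either
\[
\tfrac{2N}{N+2}<s<N\ \text{ and }\ \gamma\le\gamma_*(s),\qquad\text{or}\qquad s\ge N\ \text{ and }\ \gamma<1.
\]
Then for every $f\in L^2(Q_T)$ and every $u_0$ of finite energy, problem \eqref{main} has exactly one strong solution, and
\begin{equation}\label{est1}
\|u_t\|_{2,Q_T}^2+\esssup_{(0,T)}\int_\Omega\mathcal H(z,|\nabla u|)\,dx\le C
\end{equation}
with $C=C(N,\Omega,T,s,S,\gamma,\alpha,L,E_0,\|f\|_{2,Q_T})$.
\end{theorem}

This is a special case of a result with two free parameters. Given $2<\sigma<\infty$ and $1<m<\sigma$, define
\begin{equation}\label{param}
\kappa=1-\frac m\sigma,\qquad \theta=m\Big(1-\frac2\sigma\Big),\qquad
\gamma_0=\min\{\kappa,\theta\}\in(0,1),\qquad d=2+\frac{(m-s)_+}{s-m/\sigma}.
\end{equation}
The proofs rest on the identities
\begin{equation}\label{ident}
\theta=m-2+2\kappa=(1-\kappa)(\sigma-2).
\end{equation}

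\begin{theorem}[Global regularity]\label{T2}
Assume \eqref{standing} and $\gamma\le\gamma_0$. Let $u_0\in L^\sigma(\Omega)\cap W^{1,m}_0(\Omega)$ have finite energy, and let $f\in L^2(Q_T)$. Suppose that one condition in each of the following two lines holds:
\[
\begin{array}{lcl}
{\rm(A1)}\ \ f\in L^1(0,T;L^\sigma(\Omega))&\text{or}&{\rm(A2)}\ \ \frac{N\sigma}{N+\sigma}\le s;\\[3pt]
{\rm(B1)}\ \ f\in L^1(0,T;W^{1,m}_0(\Omega))&\text{or}&{\rm(B2)}\ \ f\in L^d(Q_T).
\end{array}
\]
Then \eqref{main} has exactly one strong solution. It satisfies \eqref{est1} and
\begin{equation}\label{est2}
\esssup_{(0,T)}\big(\|u\|_{\sigma,\Omega}+\|\nabla u\|_{m,\Omega}\big)
+\int_{Q_T}\mathcal H(z,|\nabla u|)|\nabla u|^\theta\,dz
+\big\|\sqrt{\mathcal FG}\,\nabla u\big\|_{L^2(0,T;W^{1,2}(\Omega))}\le C.
\end{equation}
Here $\mathcal F$ and $G$ are evaluated at $\tau=|\nabla u|$, and
\[
G(\tau)=\tau^{2k}(1+\tau^2)^{\frac{m-2}2-k},\qquad k=0\ \text{under {\rm(B1)}},\quad k=\lceil S/2\rceil\ \text{under {\rm(B2)}}.
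\]
In both estimates $C$ depends only on $N,\Omega,T,s,S,\alpha,L,m,\sigma,E_0$ and the norms of $u_0$ and $f$ in the spaces listed.
\end{theorem}

For the data considered in \cite{AS} we obtain the following.

\begin{corollary}\label{C1}
Assume \eqref{standing}. Let $f\in L^2(0,T;W^{1,2}_0(\Omega))$, and let $u_0\in W^{1,2}_0(\Omega)$ have finite energy.
\begin{enumerate}
\item[(i)] If $N\ge3$ and $\gamma\le\frac4{N+2}$, there is a unique strong solution, and $\mathcal H|\nabla u|^{\frac4{N+2}}\in L^1(Q_T)$.
\item[(ii)] If $N\ge3$ and $\gamma\le\frac2N$, then in addition
\begin{equation}\label{second}
|\nabla u|\in L^\infty(0,T;L^2(\Omega)),\qquad \sqrt{\mathcal F}\,\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,
\end{equation}
and $\mathcal H|\nabla u|^{4/N}\in L^1(Q_T)$.
\item[(iii)] If $N=2$ and $\gamma<1$, there is a unique strong solution. It satisfies \eqref{second}, and $\mathcal H|\nabla u|^r\in L^1(Q_T)$ for $0<r<2$.
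\end{enumerate}
\end{corollary}

\begin{theorem}[Sharpness]\label{T3}
Let $a\equiv1$ and let $p<q$ be constants. In each of the two cases below there are a Lipschitz function $b_0(x)\ge0$ and a function $u_0\in W^{1,p}_0(\Omega)$ with $b_0|\nabla u_0|=0$ a.e., hence of finite energy, that have the stated property.
\begin{enumerate}
\item[(i)] Let $\frac{2N}{N+2}<p\le N$, $q-p>\gamma_*(p)$, and $b=b_0(x)+t$. Every $u\in L^1(0,T;W^{1,1}(\Omega))$ with $u_t\in L^2(Q_T)$ and $u(\cdot,0)=u_0$ satisfies
\[
\esssup_{(0,T)}\int_\Omega b|\nabla u|^q\,dx=\infty.
\]
In particular, there is no $f$ for which \eqref{main} has a strong solution.
\item[(ii)] Let $N\ge3$, $p=2$, $\frac2N<q-2\le\frac4{N+2}$, $b=b_0(x)$, and $f=0$. The strong solution satisfies $|\nabla u|\notin L^{2+4/N}(Q_T)$ and $\sqrt{\mathcal F}\,\nabla u\notin L^2(0,T;W^{1,2}(\Omega))^N$.
\end{enumerate}
\end{theorem}

\begin{remark}
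The definition of strong solution in \cite{AS} also asks that $|\nabla u|\in L^\infty(0,T;L^2(\Omega))$. This follows from \eqref{est1} if $s\ge2$, and it holds for all $s>1$ in Corollary \ref{C1}(ii),(iii). We do not assert it in Theorem \ref{T1} or Corollary \ref{C1}(i) when $s<2$. We also leave open the endpoint $\gamma=1$ for $s=N$, and the optimal gap for $s>N$.
\end{remark}

Outline of the paper. Section \ref{S3} prepares the regularization. The main new tool is the interpolation inequality of Section \ref{S4}. Its lower-order term is not a norm of $u$, as in \cite{AS}, but the weighted energy $\int(1+|u|)^{\sigma-2}\mathcal H$, which the equation itself controls. The best gap is obtained by combining it with an $L^m$ estimate of $\nabla u$ in which $m<2$. In Sections \ref{S5} and \ref{S6} we estimate classical solutions of regularized problems by testing with the divergence of a nonlinear function of the gradient. This general scheme is taken from \cite{AS24,CiM}. Section \ref{S7} contains the passage to the limit, and Section \ref{S8} the proof of Theorem \ref{T3}.

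\section{Auxiliary propositions}\label{S3}

In Sections \ref{S3}--\ref{S6} the hypotheses of Theorem \ref{T2} are in force. The letters $c,C$ denote positive constants with the dependence stated there. We fix a field $\mathbf v\in C_0^\infty(\mathbb R^N)^N$ with $\mathbf v\cdot\mathbf n\ge3$ on $\partial\Omega$, where $\mathbf n$ is the outer unit normal. By $\varphi_\delta$ we denote a standard mollifier.

\subsection{The domain and the initial function}
Take $\rho\in C^2(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Choose $\rho_\delta\in C^\infty(\overline\Omega)$ with $\|\rho_\delta-\rho\|_{C^2}<\delta$, and let $\Omega_\delta=\{\rho_\delta>2\delta\}$. Then $\{\rho>3\delta\}\subset\Omega_\delta\subset\{\rho>\delta\}$. For small $\delta$ we have $|\nabla\rho_\delta|\ge\frac12$ on $\partial\Omega_\delta$. Hence these boundaries are smooth, their curvatures are bounded uniformly in $\delta$, and $\mathbf v\cdot\mathbf n\ge1$ on them.

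From now on $D$ stands for one of these sets, and $D_T=D\times(0,T)$. The divergence theorem for $g\mathbf v$ gives, uniformly in $D$,
\begin{equation}\label{trace}
\int_{\partial D}g\,dS\le C\int_D(g+|\nabla g|)\,dx\qquad\text{for }0\le g\in C^1(\overline D).
\end{equation}

The next lemma uses the idea of truncating before mollifying, which comes from \cite{BGS}.

\begin{lemma}\label{Linit}
There are $u_{0j}\in C_0^\infty(\Omega)$ such that $u_{0j}\to u_0$ in $L^\sigma(\Omega)$ and
\[
\|\nabla u_{0j}\|_{m,\Omega}+\int_\Omega\mathcal H((x,0),|\nabla u_{0j}|)\,dx\le C.
\]
\end{lemma}

\begin{proof}
We omit the argument $t=0$. Truncation does not increase $|\nabla u_0|$. So we may assume $|u_0|\le M$, provided the final bound is independent of $M$. Extend $u_0$ and $h=\mathcal H(\cdot,|\nabla u_0|)$ by zero, and put
\[
u^\delta(x)=(u_0*\varphi_\delta)(x+\delta\mathbf v(x)),\qquad x\in\Omega.
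\]
For small $\delta$ this function vanishes near $\partial\Omega$. It is bounded by $M$ and tends to $u_0$ at Lebesgue points, hence in $L^\sigma(\Omega)$. Let $[g]_x$ be the mean of $g$ over the ball $B(x,K\delta)$, where $K=1+\max|\mathbf v|$. Then
\[
|\nabla u^\delta(x)|\le C\tau(x),\qquad \tau(x):=\tfrac12\min\{M/\delta,\ [\,|\nabla u_0|\,]_x\}.
\]
This gives the bound in $L^m$.

Suppose $\tau=\tau(x)\ge1$ and $y\in\Omega\cap B(x,K\delta)$. As $\delta\to0$ we have, uniformly in $x$ and $y$, that $\tau^{|p(x)-p(y)|}\to1$ and
\[
|a(x)-a(y)|\tau^{p(x)}\le C\delta\tau^{\gamma_0}\mathcal H(x,\tau)=o(1)\,\mathcal H(x,\tau),
\]
because $\gamma_0<1$. The same holds for $b$ and $q$. Therefore $\mathcal H(x,\tau)\le2\mathcal H(y,\tau)$ for $\delta\le\delta_0(M)$. Since $\mathcal H(y,r)/r$ increases in $r$,
\[
|\nabla u_0(y)|\le\tau+\frac{\tau h(y)}{\mathcal H(y,\tau)}\le\tau+\frac{2\tau h(y)}{\mathcal H(x,\tau)}.
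\]
The outer inequality is trivial for $y\notin\Omega$. Averaging in $y$ and using $[\,|\nabla u_0|\,]_x\ge2\tau$, we get $\mathcal H(x,\tau)\le2[h]_x$. Thus $\mathcal H(x,|\nabla u^\delta(x)|)\le C(1+[h]_x)$ for all $x\in\Omega$, and it remains to integrate.
\end{proof}

\subsection{The regularized flux}
Here and in Section \ref{S4}, $a,b,p,q$ denote any smooth functions on $\overline D_T$ whose gradients in $z$ are bounded by $L$ and which satisfy
\begin{equation}\label{smoothcoef}
s\le p,q\le S,\qquad |p-q|\le\gamma_0,\qquad 0\le a,b\le L,\qquad a+b\ge\alpha.
\end{equation}
For $\epsilon\in(0,1)$ and $\tau\ge0$ let
\begin{equation}\label{F}
v=\sqrt{\epsilon^2+\tau^2},\qquad w=\frac v{\sqrt{1+\epsilon^2\tau^2}},\qquad
F(z,\tau)=v^{s-2}\big(aw^{p-s}+bw^{q-s}\big),\qquad H=F\tau^2.
\end{equation}

\begin{lemma}\label{Lstruct}
With constants independent of $\epsilon$,
\begin{gather}
\min\{0,s-2\}F\le\tau\partial_\tau F\le\max\{0,S-2\}F,\label{ell}\\
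c\tau^{s-2}\le F\le C\tau^{S-2},\qquad |\nabla_zF|\le CF\tau^{\gamma_0}\qquad\text{if }\tau\ge1,\label{large}\\
F\ge c\tau^S,\qquad \tau F\le Cv^{s-1},\qquad \tau|\nabla_zF|\le C\min\{1,F\}\qquad\text{if }\tau\le1,\label{small}\\
G\tau^2\Big(F+|\nabla_zF|+\frac{|\nabla_zF|^2}F\Big)\le C(1+H\tau^\theta).\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
The quantities $\mu_1=\tau v'/v$ and $\mu_2=\tau w'/w$ satisfy $0\le\mu_2\le\mu_1\le1$. Hence
\[
\tau\partial_\tau\ln(v^{s-2}w^{p-s})=(s-2)\mu_1+(p-s)\mu_2
\]
lies between $(s-2)\mu_1$ and $(p-2)\mu_1$. The same is true with $q$, and \eqref{ell} follows.

Next, $F\ge\alpha v^{s-2}\min\{w^{p-s},w^{q-s}\}$, so that
\[
|\nabla_zF|\le Lv^{s-2}(w^{p-s}+w^{q-s})+LF|\ln w|\le CF\max\{w,1/w\}^{\gamma_0}.
\]
If $\tau\ge1$, then $1\le w\le\tau\le v\le\sqrt2\,\tau$, which gives \eqref{large}. If $\tau\le1$, then $\tau\le w\le1$ and $w\le v\le\sqrt2\,w$. In this case $cw^{S-2}\le F\le Cw^{s-2}$, and $\tau|\nabla_zF|$ is bounded both by $Cw^{s-1}(1+|\ln w|)$ and by $CFw^{1-\gamma_0}$. This gives \eqref{small}.

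By \eqref{small}, the left-hand side of \eqref{lower} is bounded for $\tau\le1$. For $\tau\ge1$ it is at most $CH\tau^{m-2+2\gamma_0}$, and $m-2+2\gamma_0\le\theta$ by \eqref{ident}.
\end{proof}

Define
\[
A(z,\xi)=F(z,|\xi|)\xi,\qquad B(\xi)=G(|\xi|)\xi.
\]
Both maps are smooth and have symmetric Jacobians in $\xi$. The ratio $\tau G'/G$ lies between $2k$ and $m-2>-1$. Together with \eqref{ell} this yields
\begin{equation}\label{matrix}
cF\,\mathrm{Id}\le D_\xi A\le CF\,\mathrm{Id},\qquad cG\,\mathrm{Id}\le D_\xi B\le CG\,\mathrm{Id}.
\end{equation}

\section{Interpolation inequalities}\label{S4}

In this section $t$ is fixed and $u\in C^\infty(\overline D)$ vanishes on $\partial D$. We write $\tau=|\nabla u|$ and denote the Hessian by $u_{xx}$. The functions $F,G,H,A,B$ are evaluated along $u$, while $\nabla_xF$ always means the partial gradient at fixed $\tau$. Set
\[
I=\int_DH\tau^\theta\,dx,\qquad J=\int_DFG|u_{xx}|^2\,dx,\qquad P=\int_D(1+|u|)^{\sigma-2}H\,dx.
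\]

\subsection{The global inequality}
Integration by parts against a weight that depends on $u$ is a classical device; see, e.g., \cite{LV}. Here the weight is a cut-off that compares $|u|$ with a power of $|\nabla u|$.

\begin{lemma}\label{Linterp}
For every $\delta>0$ there is $C_\delta$, independent of $u$, $\epsilon$ and $D$, such that
\[
I\le\delta J+C_\delta P.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty]$. For $\eta\in(0,\frac12)$ define
\[
y=\frac{\sqrt{1+u^2}}{\eta\,\tau^{1-\kappa}}\in(0,\infty],\qquad Z=u\,\chi(y)F\tau^\theta\nabla u.
\]
On the set $\{y\le2\}$ we have
\begin{equation}\label{onsupp}
\tau>1,\qquad |u|\le2\eta\tau^{1-\kappa}.
\end{equation}
In particular $Z$ is smooth. It vanishes on $\partial D$, so $\int_D\dv Z\,dx=0$. Differentiating, we find
\[
\dv Z=\Big(\chi(y)+y\chi'(y)\frac{u^2}{1+u^2}\Big)H\tau^\theta+R,
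\]
where
\[
R=u\chi(y)\dv(F\tau^\theta\nabla u)-(1-\kappa)\,u\,y\chi'(y)F\tau^{\theta-1}\nabla\tau\cdot\nabla u.
\]
The factor in front of $H\tau^\theta$ is bounded and equals $1$ where $y\le1$. Therefore
\[
I\le C\int_{\{y>1\}}H\tau^\theta\,dx+\int_D|R|\,dx.
\]
Where $y>1$, the identity $\theta=(1-\kappa)(\sigma-2)$ gives $\tau^\theta\le\eta^{2-\sigma}(1+|u|)^{\sigma-2}$. So the first term is at most $C\eta^{2-\sigma}P$.

The function $R$ vanishes outside $\{y\le2\}$. On that set we use \eqref{ell}, \eqref{large}, \eqref{onsupp}, $|\nabla\tau|\le|u_{xx}|$ and $\gamma_0\le\kappa$ to get
\[
|R|\le C|u|\big(F\tau^\theta|u_{xx}|+F\tau^{\theta+1+\kappa}\big)\le C\eta\big(F\tau^{\theta+1-\kappa}|u_{xx}|+H\tau^\theta\big).
\]
Since $\theta-2\kappa=m-2$, and $\tau^{m-2}\le CG$ for $\tau\ge1$, we have there
\[
F\tau^{\theta+1-\kappa}|u_{xx}|\le C(H\tau^\theta)^{1/2}(FG|u_{xx}|^2)^{1/2}.
\]
Altogether $I\le C\eta^{2-\sigma}P+C\eta(I+J)$, with $C$ independent of $\eta$. The lemma follows on taking $\eta$ small.
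\end{proof}

\subsection{The trace and the principal term}

\begin{lemma}\label{Lgreen}
We have $\displaystyle\int_D\dv A\,\dv B\,dx\ge cJ-C(1+I)$.
\end{lemma}

\begin{proof}
On $\partial D$ the fields $A$ and $B$ are parallel to $\mathbf n$. For such fields two integrations by parts give (cf.\ \cite[Theorem 3.1.1.1]{Gr}, \cite[Proposition 3.1]{AS24})
\[
\int_D\dv A\,\dv B\,dx=\int_D\sum_{i,j}\partial_jA_i\,\partial_iB_j\,dx+\int_{\partial D}\mathcal K\,(A\cdot\mathbf n)(B\cdot\mathbf n)\,dS.
\]
Here $\partial_i$ is the total derivative in $x_i$, and $\mathcal K$ is the sum of the principal curvatures.

Let $M_1=D_\xi A$ and $M_2=D_\xi B$. By \eqref{matrix},
\[
\operatorname{tr}(M_1u_{xx}M_2u_{xx})=\big|M_1^{1/2}u_{xx}M_2^{1/2}\big|^2\ge cFG|u_{xx}|^2.
\]
Hence, by Young's inequality and \eqref{lower},
\[
\sum_{i,j}\partial_jA_i\,\partial_iB_j\ge cFG|u_{xx}|^2-C\tau|\nabla_xF|\,G|u_{xx}|\ge\frac c2FG|u_{xx}|^2-C(1+H\tau^\theta).
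\]
By \eqref{trace} and \eqref{lower}, the modulus of the boundary integral is at most
\[
C\int_{\partial D}FG\tau^2\,dS\le C\int_D\big(FG\tau^2+|\nabla_xF|G\tau^2+FG\tau|u_{xx}|\big)\,dx\le\delta J+C_\delta(1+I).
\]
We conclude by choosing $\delta$ small.
\end{proof}

\section{The regularized problem}\label{S5}

We use the following case of the classical solvability theorem \cite[Ch.~VI, Theorem 4.1]{LSU}. That theorem gives a solution in $C^{2+\beta,1+\beta/2}(\overline D_T)$. Smoothness then follows from the linear theory \cite[Ch.~IV, Theorem 5.2]{LSU}, since the data satisfy the compatibility conditions of every order.

\begin{proposition}\label{Pclass}
Let $A\in C^\infty(\overline D_T\times\mathbb R^N)^N$ and $A(z,0)=0$. Suppose that for some $s>1$ and $\nu>0$
\[
D_\xi A\ge\nu(1+|\xi|)^{s-2}\,\mathrm{Id},\qquad |D_z^iD_\xi^lA|\le C_{il}(1+|\xi|)^{s-1-l}\quad\text{for all }i,l\ge0.
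\]
Then for $u_0\in C_0^\infty(D)$ and $f\in C_0^\infty(D_T)$ the problem
\begin{equation}\label{reg}
u_t-\dv A(z,\nabla u)=f\ \text{ in }D_T,\qquad u=0\ \text{ on }\partial D\times(0,T),\qquad u(\cdot,0)=u_0
\end{equation}
has a solution $u\in C^\infty(\overline D_T)$.
\end{proposition}

For fixed $\epsilon$ the flux generated by \eqref{F} meets these conditions. This follows from \eqref{matrix} and the bounds $\epsilon\le w\le1/\epsilon$ and $|D^l_\xi w|\le C(l,\epsilon)(1+|\xi|)^{-l}$.

For each $j\in\mathbb N$ we make the following choices, in this order.
\begin{enumerate}
\item Take $u_{0j}$ from Lemma \ref{Linit}. By cutting off and mollifying, take $f_j\in C_0^\infty(Q_T)$ converging to $f$ in each of the spaces to which $f$ is assumed to belong.
\item Take $D_j=\Omega_\delta$ with $\delta<1/j$ so small that $u_{0j}\in C_0^\infty(D_j)$ and $f_j\in C_0^\infty(D_j\times(0,T))$.
\item Extend $a,b,p,q$ to $t<0$ and $t>T$ by their values at $t=0$ and $t=T$, and mollify them with a radius less than $\min\{1/j,\operatorname{dist}(D_j,\partial\Omega)\}$. Conditions \eqref{smoothcoef} and the Lipschitz bound are convex constraints, so they are preserved. Let $F_j,H_j,A_j$ correspond to the mollified functions and to some $\epsilon_j<1/j$. Since $\nabla u_{0j}$ is bounded, the radius and $\epsilon_j$ can be taken so small that
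\begin{equation}\label{initH}
\int_{D_j}H_j((x,0),|\nabla u_{0j}|)\,dx\le1+\int_\Omega\mathcal H((x,0),|\nabla u_{0j}|)\,dx\le C.
\end{equation}
\end{enumerate}
Let $u_j$ be the solution of \eqref{reg} with these data.

\section{A priori estimates}\label{S6}

We drop the index $j$ in this section. No constant depends on it.

\begin{lemma}\label{L1}
$\displaystyle\sup_{(0,T)}\|u\|_{\sigma,D}^\sigma+\int_0^TP\,dt\le C$.
\end{lemma}

\begin{proof}
Let $Y$ be the left-hand side plus $1$. Multiply \eqref{reg} by $\int_0^u(1+|r|)^{\sigma-2}\,dr$ and integrate over $D\times(0,t)$. This gives
\[
Y\le C+C\int_{D_T}|f||u|^{\sigma-1}\,dz.
\]
Under (A1) the last integral is at most $CY^{1-1/\sigma}$, and the claim follows.

Under (A2) put $\ell=\frac{N\sigma}{N+\sigma}$. Then $1<\ell<N$, $\ell\le s$, and $\sigma$ is the Sobolev conjugate of $\ell$. By \eqref{large}, the function $h=|u|^{1+(\sigma-2)/\ell}$ satisfies $|\nabla h|^\ell\le C|u|^{\sigma-2}(1+H)$. Hence $\int_{D_T}|\nabla h|^\ell\,dz\le CY$. The H\"older and Sobolev inequalities give
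\[
\int_D|u|^{2\sigma-2}\,dx=\int_Dh^\ell|u|^{\sigma-\ell}\,dx\le\|h\|_{\sigma,D}^\ell\|u\|_{\sigma,D}^{\sigma-\ell}\le CY^{1-\ell/\sigma}\int_D|\nabla h|^\ell\,dx.
\]
Therefore $Y\le C+C\|f\|_{2,D_T}Y^{1-\ell/(2\sigma)}$, and again $Y\le C$.
\end{proof}

\begin{lemma}\label{L2}
$\displaystyle\sup_{(0,T)}\|\nabla u\|_{m,D}^m+\int_0^T(I+J)\,dt+\big\|\sqrt{FG}\,\nabla u\big\|^2_{L^2(0,T;W^{1,2}(D))}\le C$.
\end{lemma}

\begin{proof}
Let $\Phi(\tau)=\int_0^\tau rG(r)\,dr$ and $X(t)=1+\int_D\Phi(|\nabla u|)\,dx$. Then $X$ is comparable to $1+\|\nabla u\|_{m,D}^m$, and $X(0)\le C$. Since $u_t=0$ on $\partial D$,
\[
X'=\int_DB\cdot\nabla u_t\,dx=-\int_D(\dv A+f)\dv B\,dx.
\]
By Lemma \ref{Lgreen},
\[
X'+cJ\le C(1+I)+\mathcal R,\qquad \mathcal R=-\int_Df\dv B\,dx.
\]
Under (B1) we integrate by parts and use $|B|\le C(1+\tau^{m-1})$:
\[
\mathcal R=\int_D\nabla f\cdot B\,dx\le C\|\nabla f\|_{m,D}\,X.
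\]
Under (B2) we have $2k\ge S$, so \eqref{large} and \eqref{small} imply $G/F\le C(1+\tau^{(m-s)_+})$. As $|\dv B|\le CG|u_{xx}|$,
\[
\mathcal R\le\frac c2J+C\int_Df^2\big(1+\tau^{(m-s)_+}\big)\,dx\le\frac c2J+C\big(1+\|f\|_{d,D}^d+I\big).
\]
The last step is trivial if $m\le s$. If $m>s$, it follows from Young's inequality, because $\frac{(m-s)d}{d-2}=s+\theta$ and $\tau^{s+\theta}\le1+CH\tau^\theta$.

In both cases Lemma \ref{Linterp} with a small $\delta$ leads to
\[
X'+\frac c4J\le C(1+P)+g(t)X,\qquad g\ge0,\quad \|g\|_{L^1(0,T)}\le C.
\]
Gronwall's inequality and Lemma \ref{L1} bound $\sup X$ and $\int_0^TJ\,dt$. A second use of Lemma \ref{Linterp} bounds $\int_0^TI\,dt$. Finally, the $C^1$ field $\mathcal V=\sqrt{FG}\,\nabla u$ satisfies, by \eqref{ell} and \eqref{lower},
\[
|\mathcal V|^2+|\nabla\mathcal V|^2\le CFG|u_{xx}|^2+C(1+H\tau^\theta).\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
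$\displaystyle\|u_t\|_{2,D_T}^2+\sup_{(0,T)}\int_DH\,dx\le C$.
\end{lemma}

\begin{proof}
Let $\Psi(z,\tau)=\int_0^\tau rF(z,r)\,dr$. By \eqref{ell}, $H/\max\{2,S\}\le\Psi\le H$. We split the integral at $r=1$ and use \eqref{large}, \eqref{small} and $\gamma_0\le\theta$. This shows that the partial derivative in $t$ satisfies $|\partial_t\Psi|\le C(1+H\tau^\theta)$. Multiplying \eqref{reg} by $u_t$, we obtain
\[
\frac12\|u_t\|_{2,D}^2+\frac d{dt}\int_D\Psi(z,|\nabla u|)\,dx\le\frac12\|f\|_{2,D}^2+C(1+I).
\]
It remains to integrate in $t$ and apply \eqref{initH} and Lemma \ref{L2}.
\end{proof}

\section{The degenerate problem}\label{S7}

\subsection{Convergence of the gradients}
Extend $u_j$ by zero to $Q_T$. By Lemmas \ref{L1}--\ref{L3} and \eqref{large}, the sequence is bounded in $W^{1,2}(0,T;L^2(\Omega))$ and in $L^\infty(0,T;W^{1,s}_0(\Omega))$. A subsequence converges to some $u$ weakly in the first space, weakly-$*$ in the second, and, by Rellich's theorem, in $L^1(Q_T)$ and a.e. The first convergence gives $u\in C([0,T];L^2(\Omega))$ and $u(\cdot,0)=u_0$.

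\begin{lemma}\label{Lae}
Along a subsequence, $\nabla u_j\to\nabla u$ a.e.\ in $Q_T$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ take $\zeta\in C_0^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\delta,1/\delta]$. Put $g_j=\zeta(|\nabla u_j|)\nabla u_j$. The bound on $\nabla u_j$ in $L^s$ gives
\[
\|\nabla u_j-g_j\|_{1,Q_T}\le C(\delta+\delta^{s-1}).
\]
By \eqref{large} and \eqref{small}, $F_jG\ge c_\delta>0$ for $\tau\in\operatorname{supp}\zeta$. So Lemma \ref{L2} bounds $\nabla g_j$ in $L^2(D_j\times(0,T))$ by a constant $C_\delta$.

Let $Q'=\Omega'\times(0,T)$ with $\Omega'\Subset\Omega$. For small $h$ and large $j$, mollification in $x$ gives
\[
\|\nabla u_j-\nabla u_j*\varphi_h\|_{1,Q'}\le C(\delta+\delta^{s-1})+C_\delta h.
\]
For fixed $h$ we have $\nabla u_j*\varphi_h=u_j*\nabla\varphi_h\to\nabla u*\varphi_h$ in $L^1(Q')$. Letting $j\to\infty$, then $h\to0$, and then $\delta\to0$, we obtain $\nabla u_j\to\nabla u$ in $L^1(Q')$. A diagonal argument completes the proof.
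\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By Lemma \ref{Lae}, almost everywhere in $Q_T$
\[
A_j(z,\nabla u_j)\to\mathcal F(z,|\nabla u|)\nabla u,\qquad H_j(z,|\nabla u_j|)\to\mathcal H(z,|\nabla u|),\qquad
\sqrt{F_jG}\,\nabla u_j\to\sqrt{\mathcal FG}\,\nabla u.
\]
Where $\nabla u=0$ all three limits are understood as zero, and the convergence follows from \eqref{small}. Estimates \eqref{est1} and \eqref{est2} now follow from Lemmas \ref{L1}--\ref{L3} by Fatou's lemma and weak lower semicontinuity. For the last term of \eqref{est2} we argue on $\Omega'\Subset\Omega$ and note that the bound is independent of $\Omega'$.

Since $\overline s\le\underline s+\theta$, we have $|\nabla u|^{\overline s}\le1+\alpha^{-1}\mathcal H|\nabla u|^\theta$. Thus $u\in\mathbb W$, and $\mathcal F\nabla u\in L^{\overline s'(\cdot)}(Q_T)^N$.

By \eqref{large} and \eqref{small}, $|A_j|^{S/(S-1)}\le C(1+H_j)$. Vitali's theorem therefore lets us pass to the limit in \eqref{reg}, and \eqref{weak} holds for $\phi\in C_0^\infty(Q_T)$. By density it holds for all $\phi\in\mathbb W$.

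If $u$ and $\tilde u$ are two strong solutions, we test both identities with $(u-\tilde u)\mathbf 1_{(0,t)}\in\mathbb W$ and subtract. The map $\xi\mapsto\mathcal F(z,|\xi|)\xi$ is monotone, so $\|(u-\tilde u)(t)\|_{2,\Omega}^2\le0$ for every $t$. \qed

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
Observe that $m=\sigma'=\frac\sigma{\sigma-1}$ gives $\kappa=\theta=\frac{\sigma-2}{\sigma-1}$.

Let $\frac{2N}{N+2}<s<N$. Take $\sigma=\frac{Ns}{N-s}>2$ and $m=\min\{s,\sigma'\}$. Then (A2) holds, (B2) holds with $d=2$, and $u_0\in W^{1,s}_0\subset L^\sigma\cap W^{1,m}_0$. If $s\ge\frac{2N}{N+1}$, then $m=\sigma'$ and
\[
\gamma_0=\frac{\sigma-2}{\sigma-1}=\frac{(N+2)s-2N}{(N+1)s-N}.
\]
If $s<\frac{2N}{N+1}$, then $m=s$ and $\theta=\frac{(N+2)s-2N}N<\frac sN=\kappa$. In both cases $\gamma_0=\gamma_*(s)$, and Theorem \ref{T2} applies.

If $s\ge N$ and $\gamma<1$, take $\sigma>2$ so large that $\frac{\sigma-2}{\sigma-1}\ge\gamma$, and $m=\sigma'<2\le s$. Conditions (A2) and (B2) hold as before. This proves Theorem \ref{T1}.

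For the corollary we use (A1) and (B1). If $N\ge3$, take $\sigma=\frac{2N}{N-2}$. The choice $m=\frac{2N}{N+2}$ gives $\kappa=\theta=\frac4{N+2}$, which proves (i). The choice $m=2$ gives $\kappa=\frac2N$, $\theta=\frac4N$ and $G\equiv1$, which proves (ii). If $N=2$, take $m=2$ and $\sigma$ arbitrarily large. By uniqueness, all these choices produce the same solution. \qed

\section{Sharpness of the gap conditions}\label{S8}

Now $p,q$ are constants, $\frac{2N}{N+2}<p\le N$, and $\gamma=q-p>0$. The geometry below, two unions of cones that meet along a Cantor set, is that of the Lavrentiev gap examples of Balci, Diening and Surnachev \cite{BDS}, which extend the example in \cite{Zh}. We also need it for $\gamma<1$, where no Lavrentiev gap occurs. We therefore prove a quantitative estimate for one cell and then superpose cells of different sizes.

\subsection{The model cell}
Write $x=(x',x_N)$, and let $B_R$ be the ball of radius $R$ about the origin. Fix a compact subset $K$ of the closed unit ball of $\mathbb R^{N-1}$ and a probability measure $\mu$ on $K$ such that, with $\varrho(x')=\operatorname{dist}(x',K)$,
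\begin{equation}\label{cantor}
\mu(\{\xi:|\xi-x'|\le r\})\le Cr^{N-p},\qquad |\{\varrho\le r\}|\le Cr^{p-1}\qquad(x'\in\mathbb R^{N-1},\ 0<r\le1).
\end{equation}
For $p=N$ take a single point. For $p<N$ take the product of $N-1$ copies of a self-similar Cantor set of dimension $\frac{N-p}{N-1}\in(0,1)$, with its natural measure.

Let $\zeta\in C_0^\infty(B_5)$ equal $1$ on $B_4$, and let $\Theta(y)=\max\{-1,\min\{y,1\}\}$. For $0<\lambda\le\frac18$ define
\[
W_\lambda(x)=\zeta(x)\,\Theta\Big(\frac{x_N}{\varrho(x')+\lambda}\Big),\qquad
\beta_\lambda(x)=\min\big\{(|x_N|-\varrho(x')-\lambda)_+,\ (4-|x|)_+\big\}.
\]
Both functions are Lipschitz and compactly supported in $B_5$. The Lipschitz constant of $\beta_\lambda$ is at most $2$. On the open set $\{\beta_\lambda>0\}$ the function $W_\lambda$ is locally constant, so $\beta_\lambda|\nabla W_\lambda|=0$ a.e.

The gradient of the second factor of $W_\lambda$ vanishes for $|x_N|>\varrho+\lambda$ and is at most $C/(\varrho+\lambda)$ elsewhere. Summing over the dyadic level sets of $\varrho$ and using \eqref{cantor}, we obtain
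\begin{equation}\label{Wenergy}
\int_{B_5}|\nabla W_\lambda|^p\,dx\le C+C\int_{\{|x'|<5\}}(\varrho+\lambda)^{1-p}\,dx'\le C\ln\frac1\lambda.
\end{equation}

\begin{lemma}\label{Lcell}
There are $c_0,c>0$, independent of $\lambda$, such that every $v\in W^{1,1}(B_5)$ with $\|v-W_\lambda\|_{2,B_5}^2<c_0$ satisfies
\[
E:=\int_{B_5}(\beta_\lambda+\lambda)|\nabla v|^q\,dx\ge c\,\lambda^{(1-\gamma)_+}\Big(\ln\frac1\lambda\Big)^{1-q}.
\]
\end{lemma}

\begin{proof}
We may assume $E<\infty$. Then $v\in W^{1,q}(B_5)\cap L^2(B_5)$, and by density we may take $v$ smooth. For $|y|\le1$ put $h=h(y)=(|y|+\lambda)/4$ and $k_y=\mu*\varphi_h$, where the mollifier acts in $\mathbb R^{N-1}$. Then $k_y$ is a probability density supported in $\{\varrho\le h\}$, and $k_y\le Ch^{1-p}$ by \eqref{cantor}. Define
\[
g(y)=\int v(x',y)k_y(x')\,dx'=\iint v(\xi+h(y)\eta,y)\,\varphi_1(\eta)\,d\eta\,d\mu(\xi).
\]
If $x'\in\operatorname{supp}k_y$, then $(x',y)\in B_2$, and at this point
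\begin{equation}\label{betah}
\beta_\lambda+\lambda=\max\{\lambda,|y|-\varrho\}\ge\max\{\lambda,3h-\lambda\}\ge h.
\end{equation}
If moreover $|y|\ge\frac12$, then $\varrho+\lambda\le|y|$, so $W_\lambda(x',y)=\operatorname{sign}y$. For such $y$ we also have $k_y\le C$. Consequently
\[
\int_{\{1/2\le|y|\le1\}}|g(y)-\operatorname{sign}y|^2\,dy\le Cc_0.
\]
For small $c_0$ the function $g$ thus takes a value above $\frac12$ and a value below $-\frac12$. Hence $\int_{-1}^1|g'|\,dy\ge1$.

On the other hand, the second formula for $g$, Jensen's inequality and \eqref{betah} give
\[
|g'(y)|\le2\Big(\int|\nabla v|^qk_y\,dx'\Big)^{1/q}\le Ch^{-p/q}\Big(\int_{\operatorname{supp}k_y}(\beta_\lambda+\lambda)|\nabla v|^q\,dx'\Big)^{1/q}.
\]
By H\"older's inequality,
\[
1\le CE\Big(\int_{-1}^1h^{-\frac p{q-1}}\,dy\Big)^{q-1}.
\]
Since $\frac p{q-1}=1+\frac{1-\gamma}{q-1}$ and $\lambda/4\le h\le1$, the last integral is at most $C\lambda^{-(1-\gamma)_+/(q-1)}\ln\frac1\lambda$.
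\end{proof}

\subsection{Construction of the data}
Let $e\ge0$ and $\delta>0$ be parameters, to be chosen below, and let $\omega=N+2-\frac{2N}p>0$. Set
\[
r_j=2^{-j},\qquad \lambda_j=\tfrac18r_j^e,\qquad U_j=r_j^{1-\frac Np+\delta},\qquad t_j=r_j^{\omega+3\delta}.
\]
For $j\ge j_0$, with $j_0$ large, choose disjoint balls $B^j=B(x_j,5r_j)$ in a compact subset of $\Omega$. Define
\[
u_0(x)=\sum_{j\ge j_0}U_jW_{\lambda_j}\Big(\frac{x-x_j}{r_j}\Big),\qquad
b_0(x)=\sum_{j\ge j_0}r_j\beta_{\lambda_j}\Big(\frac{x-x_j}{r_j}\Big).
\]
Then $b_0$ is nonnegative and Lipschitz, and $b_0|\nabla u_0|=0$ a.e. By \eqref{Wenergy}, the $j$-th term contributes at most $Cjr_j^{p\delta}$ to $\int_\Omega|\nabla u_0|^p\,dx$. So the series for $u_0$ converges in $W^{1,p}_0(\Omega)\subset L^2(\Omega)$. Its partial sums are Lipschitz with compact support. Hence $u_0$ lies in the closure of $C_0^\infty(\Omega)$ in the energy norm, and for $p\ge2$ it is an admissible initial function in \cite{AS}.

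Let $u\in L^1(0,T;W^{1,1}(\Omega))$ satisfy $u_t\in L^2(Q_T)$ and $u(\cdot,0)=u_0$. Constants may now depend on $u$, $e$ and $\delta$, but not on $j$ or $t$. We have $\|u(t)-u_0\|_{2,\Omega}^2\le Ct$. For $t<t_j$ the function $v(x)=U_j^{-1}u(x_j+r_jx,t)$ therefore satisfies
\[
\|v-W_{\lambda_j}\|_{2,B_5}^2\le Ct_jU_j^{-2}r_j^{-N}=Cr_j^\delta.
\]
Lemma \ref{Lcell} applies for all large $j$. Scaling back produces the factor $U_j^qr_j^{N+1-q}=r_j^{1-N\gamma/p+q\delta}$. Thus, for a.e.\ $t\in(0,t_j)$,
\begin{equation}\label{key}
\int_{B^j}(b_0+\lambda_jr_j)|\nabla u(t)|^q\,dx\ge c\,j^{1-q}r_j^{\nu+q\delta},\qquad \nu=1-\frac{N\gamma}p+e(1-\gamma)_+.
\end{equation}

\subsection{Nonexistence. Proof of Theorem \ref{T3}(i)}
Let $t\in(t_j/2,t_j)$. We distinguish two cases.

\textbf{Case 1: $p\ge\frac{2N}{N+1}$.} Here $\omega\ge1$, and we take $e=\omega-1$. Then $\lambda_jr_j=r_j^\omega/8$, so $b_0+t\ge r_j^{3\delta}(b_0+\lambda_jr_j)$. Put $\nu_0=\nu$. If $\gamma\le1$, then
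\[
\nu_0=\omega-\gamma\Big(N+1-\frac Np\Big)=\Big(N+1-\frac Np\Big)(\gamma_*(p)-\gamma)<0.
\]
If $\gamma>1$, then $\nu_0=1-N\gamma/p<0$, because $p\le N$.

\textbf{Case 2: $p<\frac{2N}{N+1}$.} Take $e=0$. On $B^j$ we have $b_0+\lambda_jr_j\le5r_j$, so $b_0+t\ge cr_j^{\omega-1+3\delta}(b_0+\lambda_jr_j)$. Put
\[
\nu_0=\nu+\omega-1=\omega-\frac{N\gamma}p=\frac Np(\gamma_*(p)-\gamma)<0.
\]

In both cases \eqref{key} yields
\[
\int_\Omega(b_0+t)|\nabla u(t)|^q\,dx\ge c\,j^{1-q}r_j^{\nu_0+(q+3)\delta}\qquad\text{for a.e. }t\in(t_j/2,t_j).
\]
Fix $\delta<-\nu_0/(q+3)$, a choice that depends only on $N,p,q$. The right-hand side then tends to infinity with $j$. \qed

\subsection{Loss of second-order regularity. Proof of Theorem \ref{T3}(ii)}
Now $p=2$, $\omega=2$, and $\frac2N<\gamma\le\frac4{N+2}<1$. Fix $e>0$ so small that $\nu<0$, and let $\delta<-\nu/q$. The strong solution $u$ exists by Theorem \ref{T1}, and $\int_\Omega(|\nabla u|^2+b_0|\nabla u|^q)\,dx\le C$ for a.e.\ $t$.

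The right-hand side of \eqref{key} tends to infinity, so for large $j$ the term with $b_0$ can be absorbed. Dividing by $\lambda_jr_j$, we find
\[
\int_\Omega|\nabla u(t)|^{2+\gamma}\,dx\ge c\,j^{1-q}r_j^{-\gamma(N/2+e)+q\delta}\qquad\text{for a.e. }t\in(0,t_j).
\]
Since $\gamma<\frac4N$ and $\|\nabla u(t)\|_{2,\Omega}\le C$, H\"older's inequality bounds the left-hand side by $C\big(\int_\Omega|\nabla u(t)|^{2+4/N}dx\big)^{N\gamma/4}$. We raise to the power $\frac4{N\gamma}$ and integrate over $(0,t_j)$:
\[
\int_{Q_T}|\nabla u|^{2+\frac4N}\,dz\ge c\,j^{\frac{4(1-q)}{N\gamma}}\,r_j^{-\frac{4e}N+\left(3+\frac{4q}{N\gamma}\right)\delta}.
\]
If $\delta$ is small enough, depending only on $N$, $q$ and $e$, the exponent of $r_j$ is negative. Hence the integral is infinite.

Finally, the field $\mathcal V=\sqrt{\mathcal F}\,\nabla u$ belongs to $L^\infty(0,T;L^2(\Omega))^N$ and satisfies $|\mathcal V|\ge|\nabla u|$. If it also belonged to $L^2(0,T;W^{1,2}(\Omega))^N$, the parabolic Sobolev embedding would give $|\mathcal V|\in L^{2+4/N}(Q_T)$, a contradiction. \qed

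\begin{thebibliography}{99}

\bibitem{AS} R.~Arora and S.~Shmarev, \emph{Existence and regularity results for a class of parabolic problems with double phase flux of variable growth}, RACSAM 117 (2023); arXiv:2109.03597.

\bibitem{AS24} R.~Arora and S.~Shmarev, \emph{Global gradient estimates for solutions of parabolic equations with nonstandard growth}, J. Math. Anal. Appl. (2025); arXiv:2407.20133.

\bibitem{AS25} R.~Arora and S.~Shmarev, \emph{Irregular double-phase evolution problem: existence and global regularity}, arXiv:2507.04924.

\bibitem{AS26} R.~Arora and S.~Shmarev, \emph{Global Calder\'on--Zygmund estimates for irregular double-phase evolution problem with non-divergence data}, arXiv:2607.04492.

\bibitem{BDS} A.~Kh.~Balci, L.~Diening and M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1906.04639.

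\bibitem{BDM} V.~B\"ogelein, F.~Duzaar and P.~Marcellini, \emph{Parabolic equations with $p,q$-growth}, J. Math. Pures Appl. 100 (2013).

\bibitem{BGS} M.~Bul\'\i\v cek, P.~Gwiazda and J.~Skrzeczkowski, \emph{On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals}, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2110.13945.

\bibitem{CKP} M.~Carozza, J.~Kristensen and A.~Passarelli di Napoli, \emph{Higher differentiability of minimizers of convex variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{CGK} I.~Chlebicka, P.~Garain and W.~Kim, \emph{Gradient higher integrability of bounded solutions to parabolic double-phase systems}, arXiv:2512.11294.

\bibitem{CiM} A.~Cianchi and V.~Maz'ya, \emph{Second-order regularity for parabolic $p$-Laplace problems}, J. Geom. Anal. 30 (2020).

\bibitem{CoM} M.~Colombo and G.~Mingione, \emph{Bounded minimisers of double phase variational integrals}, Arch. Ration. Mech. Anal. 218 (2015).

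\bibitem{DNR} L.~Diening, P.~N\"agele and M.~R\r u\v zi\v cka, \emph{Monotone operator theory for unsteady problems in variable exponent spaces}, Complex Var. Elliptic Equ. 57 (2012).

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{KO} B.~Kim and J.~Oh, \emph{Bounded solutions and interpolative gap bounds for degenerate parabolic double phase problems}, arXiv:2511.13454.

\bibitem{KKM} W.~Kim, J.~Kinnunen and K.~Moring, \emph{Gradient higher integrability for degenerate parabolic double-phase systems}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2207.06807.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LV} P.-L.~Lions and C.~Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995).

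\bibitem{Oh} J.~Oh, \emph{Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time}, arXiv:2611.13529.

\bibitem{Ok} J.~Ok, \emph{Regularity for double phase problems under additional integrability assumptions}, Nonlinear Anal. 194 (2020).

\bibitem{Zh} V.~V.~Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995).

\end{thebibliography}

\end{document}
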